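\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,microtype}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwInput{KwInput}{Input}
\usepackage[hidelinks]{hyperref}
\def\kcs{{\sc $k$-CS}}
\def\kca{{\sc $k$-CA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bs}[1]{\mathbb{#1}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\subs}{\subseteq}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.91\linewidth}
\centering\underline{#1}\par\smallskip\raggedright
\emph{Input:} #2\par\emph{Output:} #3\end{minipage}}\end{center}}

\title{Minimum-cost $k$-node-connectivity augmentation:\\
ratio $2$ for $n>2k$ and better ratios for all $n$}
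\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the problem of raising the node connectivity of an $n$-node graph from
$k$ to $k+1$ with a cheapest set of permitted edges. Belgi and Nutov recently
gave the first constant ratios for all $n$ and $k$, namely $13/4$ for directed
and $17/3$ for undirected graphs. We give a combinatorial $2$-approximation for
both versions whenever $n>2k$. For undirected graphs this is the ratio that Ravi
and Williamson aimed at in 1995, and it matches the integrality gap of the
standard biset LP. For directed graphs it matches the best ratio known for
$k=0$. For arbitrary $n$ and $k$ we obtain the ratios $5/2$ and $7/2$. All
bounds are LP-relative and come from one theorem on $k$-regular biset families.
\end{abstract}

\section{Introduction}
Ratio $2$ has been the target for node-connectivity augmentation since the work
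of Ravi and Williamson~\cite{RW95} in 1995. Their primal--dual algorithm turned
out to lose a factor $\Omega(k)$~\cite{RW02}. The ratio $2$ was known for
undirected graphs with $k\le2$~\cite{ADNP99} and for directed graphs with
$k=0$~\cite{FJ81}. For general $k$ it was not known even when the graph is
arbitrarily large compared with $k$. We prove it for both kinds of graph as
soon as there are more than $2k$ nodes.

A graph on $n$ nodes is \textbf{$k$-connected} if $n>k$ and no set of fewer
than $k$ nodes disconnects it; for a directed graph, what remains must be
strongly connected. All costs below are nonnegative, and all instances are
feasible. Throughout, $d=n-k$.

\problem{{\sc $k$-Connectivity Augmentation} ({\kca})}
{An integer $k$, a $k$-connected graph $G=(V,E)$, and a set $L$ of permitted edges with costs $c$.}
{A cheapest $J\subs L$ for which $G+J$ is $(k+1)$-connected.}

The best general ratios so far are $13/4$ for directed and $17/3$ for
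undirected graphs, due to Belgi and Nutov~\cite{BN26a}. They asked whether the
directed ratio can be brought down to $3$. For $n\ge3k-5$, Nutov~\cite{Nutov18}
had obtained the ratios $3$ and $4$. We improve all four bounds.

\begin{theorem}\label{thm:main}
{\kca} admits the following LP-relative approximation ratios.
\begin{enumerate}[(i)]
\item If $n>2k$, ratio $2$ for both directed and undirected graphs.
\item For all $n$ and $k$, ratio $5/2$ for directed graphs and $7/2$ for undirected graphs.
\end{enumerate}
\end{theorem}

For undirected graphs, part~(i) is best possible relative to the LP, for every
$k$. Beating it for directed graphs would improve the ratio $2$ for the
minimum-cost strongly connected spanning subgraph problem.
Appendix~\ref{app:tight} justifies both remarks. We do not obtain ratio $2$ for
$n\le2k$; that range remains open.

\subsection{Related work}
In {\sc $k$-Connected Subgraph} ({\kcs}) one seeks a cheapest $k$-connected
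spanning subgraph, with no edges given for free. For undirected graphs, Auletta,
Dinitz, Nutov, and Parente~\cite{ADNP99} gave ratio $2$ for $k\le3$, and Dinitz
and Nutov~\cite{DN99} gave ratio $3$ for $k=4,5$. Cheriyan and
V\'egh~\cite{CV14} reached ratio $6$, and Nutov~\cite{Nutov22} ratio
$4+\epsilon$, when $n$ is large enough in terms of $k$. Very recently Belgi and
Nutov~\cite{BN26b} obtained the ratios $12$ for directed and $23$ for
undirected {\kcs}, for all $n$ and $k$. By the usual sequence of augmentations,
Theorem~\ref{thm:main}(i) gives ratio $2(1+\frac12+\dots+\frac1k)$ for both
versions of {\kcs} when $n\ge2k-1$. This is below their constants for moderate
$k$.

For directed {\kca}, Belgi and Nutov~\cite[Appendix~B]{BN26a} also give a bound
that depends on $d$. It is at most $2$ for $d\le6$ and exceeds $2.7$ for
$d\ge7$. Directed {\kca} with $k=0$ is the minimum-cost strongly connected
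spanning subgraph problem. The ratio $2$ of Frederickson and
J\'aJ\'a~\cite{FJ81} is still the best known for it with general costs; see
Hajiaghayi and Yun~\cite{HY26}. Lando and Nutov~\cite{LN09} reduced directed
{\kca} to the undirected problem with $2n$ nodes and connectivity $k+n$. Hence
the undirected instances that part~(i) leaves out contain the whole directed
problem.

\subsection{Biset covering formulation}
We use the notation of~\cite{BN26a}. A \textbf{biset} $\bs A=(A,A^+)$ consists
of an \textbf{inner part} $A$ and an outer part $A^+$, with
$A\subs A^+\subs V$. Its \textbf{boundary} is $\partial\bs A=A^+\setminus A$
and its \textbf{co-set} is $A^*=V\setminus A^+$. The \textbf{co-biset}
$\bs A^*$ has inner part $A^*$ and co-set $A$. Families contain only
\textbf{proper} bisets, those with $A\ne\emptyset\ne A^*$. A directed edge
\textbf{covers} $\bs A$ if its tail is in $A$ and its head is in $A^*$. An
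undirected edge covers $\bs A$ if one of its orientations does. An edge set
\textbf{misses} $\bs A$ if none of its edges covers $\bs A$.

A proper biset is \textbf{tight} in $G$ if its boundary has $k$ nodes and $E$
misses it. The graph $G+J$ is $(k+1)$-connected exactly when $J$ covers all
tight bisets~\cite{FJ95}. For a family $\FF$, let $\delta(\bs A)$ be the set of
permitted edges covering $\bs A$. The \textbf{biset LP} is
\begin{equation}\label{eq:lp}
 \tau(\FF)=\min\Bigl\{\sum_{e\in L}c_ex_e:\ x\ge0,\quad
 \sum_{e\in\delta(\bs A)}x_e\ge1\ \text{ for all }\bs A\in\FF\Bigr\},
\end{equation}
and its feasible solutions are the \textbf{fractional covers} of $\FF$.

\begin{definition}
Intersection, union, and inclusion of bisets are taken in both coordinates. Two
bisets \textbf{cross} if $A\cap B\ne\emptyset$ and $A^*\cap B^*\ne\emptyset$.
Consider the requirement that a family contain $\bs A\cap\bs B$ and
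$\bs A\cup\bs B$ for two of its members $\bs A,\bs B$. The family is
\begin{itemize}
\item \textbf{intersecting} if this holds whenever $A\cap B\ne\emptyset$;
\item \textbf{crossing} if it holds whenever $\bs A$ and $\bs B$ cross;
\item \textbf{$k$-regular} if it holds whenever $A\cap B\ne\emptyset$ and $|A\cup B|\le d-1$.
\end{itemize}
We write $\FF^*=\{\bs A^*:\bs A\in\FF\}$ and call $\FF$ \textbf{symmetric} if $\FF^*=\FF$.
\end{definition}

The \textbf{residual family} $\FF^J$ consists of the members missed by $J$. The
\textbf{cores} of a family are its inclusion-minimal members. As
in~\cite{BN26a,Nutov14}, we access $\FF$ through a polynomial-time
\textbf{pair oracle}. Its input is any set $J$ of ordered pairs and two nodes
$u,v$. Its output is the least and the greatest member of $\FF^J$ with $u\in A$
and $v\in A^*$, if such members exist.

\begin{theorem}[Covering $k$-regular biset families]\label{thm:cover}
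Let $\FF$ be a crossing $k$-regular family, given by a pair oracle, in which
every boundary has $k$ nodes. If the edges are undirected, assume that $\FF$ is
symmetric. In polynomial time one can find a cover of $\FF$ of cost at most
\begin{enumerate}[(i)]
\item $2\tau(\FF)$ if $n>2k$, for directed or undirected edges, by a combinatorial algorithm;
\item $\bigl(\frac52-\frac1{2d}\bigr)\tau(\FF)$ for directed edges and
$\bigl(\frac72-\frac1d\bigr)\tau(\FF)$ for undirected edges, for all $n$ and $k$.
\end{enumerate}
\end{theorem}

The tight bisets of a $k$-connected graph form a crossing $k$-regular
family~\cite[Proposition~1.2]{Nutov14}, which is symmetric if the graph is
undirected. A maximum flow computation provides the oracle. So
Theorem~\ref{thm:cover} implies Theorem~\ref{thm:main}.
Unlike~\cite[Theorem~3]{BN26a}, it does not assume that $\FF^*$ is $k$-regular.

\paragraph*{Ideas and techniques.}
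We run the contraction procedure of Edmonds' arborescence
algorithm~\cite{Edmonds67} on the members with at most $d/2$ inner nodes. Each
step takes a minimal uncovered member, called a \emph{piece}, and merges it with
the contracted sets that it meets. A merged set with $d$ or more nodes cannot be
a member. We stop growing it and call it a \emph{region}. As with arborescences,
the edges inside a region can be directed towards any root within the same dual
budget.

The main observation is that the analysis never has to uncross a member with a
contracted set, which may be almost as large as $d$. It is enough to uncross
with the pieces. Consequently, an uncovered member $\bs A$ that meets a region
contains the root piece, provided that $|A|+|C|\le d$ for every piece $C$ of the
region.

We use the freedom of the root in two ways. If $n>2k$ there is room for only one
region, and we root it at its \emph{largest} piece. Then two disjoint uncovered
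members always have more than $d$ inner nodes together. This finishes the
undirected problem, and it leaves a directed problem that can be solved at its
LP value. For general $n$ we root each region at a node that is no more
expensive than average. Regions have at least $d$ nodes and members have fewer,
so on average a member contains less than one root.

The closest earlier procedure is the initialization of
Nutov~\cite[Theorem~2.11]{Nutov14}, which is also the first step
of~\cite{BN26a}. It grows disjoint members up to a size threshold and locates
uncovered cores through the tails of their covering edges, but it does not
choose a root. Our completion uses the charging argument
of~\cite[Lemma~6]{Nutov18} with two opposite orders, as
in~\cite[Section~3]{BN26a}.

\section{The covering algorithm}\label{sec:algorithm}
Let $\FF$ be as in Theorem~\ref{thm:cover}. Every member has $|A|+|A^*|=d$, so
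$|A|\le d-1$. For two members,
\begin{equation}\label{eq:monotone}
 A\subs B\quad\Longrightarrow\quad B^*\subs A^* .
\end{equation}
Indeed, $\bs A\cap\bs B$ is a member by $k$-regularity. Its inner part is $A$,
so its co-set $A^*\cup B^*$ has only $|A^*|$ nodes. In particular a member is
determined by its inner part, and from now on we identify the two. A member $A$
is \textbf{small} if $|A|\le d/2$.

The co-sets of $A\cap B$ and $A\cup B$ are $A^*\cup B^*$ and $A^*\cap B^*$.
Hence an edge that misses $A$ and $B$ also misses their intersection and union,
and residual families are crossing. The members covered by one directed edge
cross pairwise. Thus, in any residual family, there is a least and a greatest
among them if there are any. For a directed edge $a$, let $M_a$ be the greatest
member of $\FF$ that it covers, and put $M_a=\emptyset$ if it covers none.

We need the following known result. See~\cite{FT89,Frank09,Nutov14}, and
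\cite[Section~5]{BN26a} for the algorithm in this form.

\begin{lemma}[Exact covering]\label{lem:exact}
If $\GG$ or $\GG^*$ is an intersecting biset family, then $\GG$ has a directed
cover of cost $\tau(\GG)$. A primal--dual algorithm finds it in polynomial time,
given a routine that returns a minimal member (if $\GG$ is intersecting) or a
maximal member (if $\GG^*$ is intersecting) of any nonempty residual family of $\GG$.
\end{lemma}

The next two lemmas are our preparations. Both concern directed edges.

\begin{lemma}[Preparation for $n>2k$]\label{lem:largest}
If $n>2k$, one can compute in polynomial time an edge set $J$ with
$c(J)\le\tau(\FF)$ such that any two disjoint members $A,B$ of $\FF^J$ satisfy
$|A|+|B|>d$.
\end{lemma}

\begin{lemma}[Preparation with roots]\label{lem:roots}
Given nonnegative node weights $w$, one can compute in polynomial time an edge
set $J$ with $c(J)\le\tau(\FF)$ and a node set $R$ with $w(R)\le w(V)/d$ such
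that every small member of $\FF^J$ meets $R$.
\end{lemma}

What remains after a preparation is covered by the following lemma.

\begin{lemma}[Completion]\label{lem:completion}
Let $J$ be an edge set. One can compute in polynomial time a cover $Y$ of
$\FF^J$ that satisfies the following bound for every fractional cover $x$ of $\FF$.
\begin{enumerate}[(i)]
\item For directed edges, if $q_a$ is the number of $\FF^J$-cores contained in $M_a$, then
\[
 c(Y)\le\tfrac12\sum_{a\in L}c_ax_a\,(1+q_a).
\]
\item For undirected edges, if $\FF$ is symmetric and a given node set $R$ meets
every small member of $\FF^J$, then
\[
 c(Y)\le\tfrac12\sum_{e=uv\in L}c_ex_e\,\bigl(1+|R\cap M_{uv}|+|R\cap M_{vu}|\bigr).
\]
\end{enumerate}
\end{lemma}

\medskip
\begin{algorithm}[H]
\caption{Directed cover of $\FF$}\label{alg:cover}
\KwInput{A family $\FF$ as in Theorem~\ref{thm:cover}, and directed edges $L$ with costs.}
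\eIf{$n>2k$}{
 Compute $J$ by Lemma~\ref{lem:largest}\;
}{
 Find an optimal fractional cover $x$, and put $w(s)=\sum_{a:\,s\in M_a}c_ax_a$ for $s\in V$\;
 Compute $J$ and $R$ by Lemma~\ref{lem:roots}\;
}
Cover $\FF^J$ by an edge set $Y$ using Lemma~\ref{lem:completion}(i)\;
\Return{$J\cup Y$}\;
\end{algorithm}
\medskip

For undirected edges we prepare in the \textbf{bidirected} instance, which has
both orientations of every permitted edge, each at the cost of that edge. We buy
the edges underlying $J$. If $n>2k$ we stop there. Otherwise we complete by
Lemma~\ref{lem:completion}(ii).

\section{Growing regions}\label{sec:regions}
All edges in this section are directed. We build a rooted forest whose vertices
are node sets, called \textbf{clusters}. Each cluster $X$ has a \textbf{piece}
$C_X$, which is a small member. The children of $X$ are pairwise disjoint, each
of them meets $C_X$, and $X$ is the union of $C_X$ and its children. The
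clusters without a parent are pairwise disjoint. Such a cluster is a
\textbf{block} if it has fewer than $d$ nodes, and a \textbf{region} otherwise.
A region never receives a parent.

Write $Z\preceq X$ if $Z$ is $X$ or a descendant of $X$. For a node $s$ that
lies in some cluster, let $Z(s)$ be the lowest cluster containing it. No child
of $Z(s)$ contains $s$, so
\begin{equation}\label{eq:own-piece}
 s\in C_{Z(s)} .
\end{equation}

Each cluster $X$ other than a region has an \textbf{exit edge} $e_X$, with tail
$s_X\in X$. For $Z\preceq X$ we define, from the leaves upwards, the edge set
$T(X,Z)$ of $X$ \textbf{rooted at} $Z$. For clusters with an exit edge we also
define $T(X)$:
\[
 T(X,Z)=\bigcup_{Y\text{ a child of }X}
 \begin{cases}T(Y,Z)&\text{if }Z\preceq Y,\\ T(Y)&\text{otherwise,}\end{cases}
 \qquad\qquad
 T(X)=T\bigl(X,Z(s_X)\bigr)\cup\{e_X\}.
\]
All edges in these sets have their tails in $X$. The sets do not change once $X$
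has been created.

\medskip
\begin{algorithm}[H]
\caption{Growing regions}\label{alg:grow}
\KwInput{The family $\FF$, and directed edges $L$ with costs.}
Start with no clusters and with reduced costs equal to $c$\;
\While{some small member avoids all regions and is missed by $T(U)$ for every block $U$}{
 Choose an inclusion-minimal such member $C$\;
 Create a cluster $X$ with piece $C_X=C$ whose children are the blocks meeting $C$\;
 \eIf{$|X|\ge d$}{
  Declare $X$ a region and put $y_X=0$\;
 }{
  Let $e_X$ be an edge of $\delta(X)$ of least reduced cost, and let $y_X$ be this reduced cost\;
  Subtract $y_X$ from the reduced cost of every edge of $\delta(X)$\;
 }
}
\end{algorithm}
\medskip

If $|X|\le d-1$, then $X$ is a member, so $\delta(X)$ is defined and nonempty.
To see this, add the children to $C$ one at a time and apply $k$-regularity.

\begin{lemma}[Root piece]\label{lem:root-piece}
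Let $Z\preceq X$, and let $A$ be a member that meets $X$ and is missed by
$T(X,Z)$. If $|A|+|C_Y|\le d$ for all $Y\preceq X$, then $C_Z\subs A$.
\end{lemma}

The size condition holds for every small $A$, since pieces are small.

\begin{proof}
We use induction on the height of $X$. If $Z\ne X$, let $Y_0$ be the child of
$X$ with $Z\preceq Y_0$. If $A$ meets $Y_0$, we are done by induction, since
$T(Y_0,Z)\subs T(X,Z)$. So assume that $Z=X$ or that $A$ avoids $Y_0$. Then
\begin{equation}\label{eq:unchanged}
 T(Y)\subs T(X,Z)\quad\text{for every child $Y$ of $X$ that meets $A$.}
\end{equation}

\emph{$A$ meets $C_X$.} If $A$ meets no child, this follows from
$A\cap X\ne\emptyset$. Suppose that $A$ meets a child $Y$. The set $T(Y)$ misses
$A$ by~\eqref{eq:unchanged}, and it misses $C_X$ by the choice of $C_X$. Both
members meet $Y$ and satisfy the size condition. By induction both contain
$C_{Z(s_Y)}$, which is nonempty.

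\emph{$A$ contains $C_X$.} We now have $|A\cup C_X|\le|A|+|C_X|-1\le d-1$. By
$k$-regularity $A\cap C_X$ is a member, and it is small. Consider the iteration
that chose $C_X$. The member $A\cap C_X$ avoids the regions existing then. Let
$U$ be a block at that time, and let $a\in T(U)$ have its tail in $A\cap C_X$.
Then $U$ is a child of $X$ that meets $A$, so $a$ misses $A$
by~\eqref{eq:unchanged}. It also misses $C_X$, and therefore it misses
$A\cap C_X$. Thus $A\cap C_X$ was a candidate in that iteration. The minimality
of $C_X$ gives $C_X\subs A$.

Since $C_X$ meets every child of $X$, so does $A$. By our assumption this forces
$Z=X$, and the lemma follows.
\end{proof}

\emph{Termination.} A chosen member $C$ is never contained in a block $U$.
Otherwise Lemma~\ref{lem:root-piece} and~\eqref{eq:own-piece} give $s_U\in C$,
and then $e_U$ covers $C$ by~\eqref{eq:monotone}. So every iteration either puts
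a new node into a cluster or merges two or more blocks. There are at most $2n$
iterations.

\begin{lemma}[Cost of a cluster]\label{lem:cost}
Let $x$ be a fractional cover of $\FF$, and let $L(X)$ be the set of permitted
edges with tail in a cluster $X$. Each of the sets $T(X,Z)$ and $T(X)$ costs at
most $\sum_{a\in L(X)}c_ax_a$.
\end{lemma}

\begin{proof}
The reduced cost of $e_X$ is zero at the end of the iteration that creates $X$.
At that time every cluster covered by $e_X$ contains $s_X$, and so lies on the
path from $Z(s_X)$ to $X$. Hence $c(e_X)\le\sum_{Z(s_X)\preceq Y\preceq X}y_Y$.
Induction on the height of $X$ now gives
\[
 c\bigl(T(X,Z)\bigr)\le\sum_{Y\preceq X,\ Z\not\preceq Y}y_Y,
 \qquad\qquad
 c\bigl(T(X)\bigr)\le\sum_{Y\preceq X}y_Y .
\]
Indeed, the first bound is the sum of the bounds for the children. The second is
the first with $Z=Z(s_X)$, plus the bound on $c(e_X)$.

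Reduced costs stay nonnegative. So for every edge $a$, the values $y_Y$ of the
clusters that it covers add up to at most $c_a$. Every $Y\preceq X$ with $y_Y>0$
is a member, and $\delta(Y)\subs L(X)$. Therefore
\[
 \sum_{Y\preceq X}y_Y\ \le\sum_{Y\preceq X,\ y_Y>0}y_Y\sum_{a\in\delta(Y)}x_a
 \ \le\sum_{a\in L(X)}c_ax_a . \qedhere
\]
\end{proof}

\subsection{Rooting at the largest piece (Lemma~\ref{lem:largest})}
Let $x$ be an optimal fractional cover. It is used only in the analysis. Run
Algorithm~\ref{alg:grow} until it ends or creates its first region.

Suppose that it ends without a region. Let $J$ be the union of the sets $T(U)$
over the blocks. The blocks are disjoint, so $c(J)\le\tau(\FF)$ by
Lemma~\ref{lem:cost}. No member of $\FF^J$ is small, and the claim follows.

Now suppose that it creates a region $Q$. Choose $Z\preceq Q$ with $|C_Z|$ as
large as possible. Let $\GG$ be the family of members that avoid $Q$. Since
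$n>2k$,
\[
 |V\setminus Q|\le n-d=k\le d-1 .
\]
By $k$-regularity $\GG$ is intersecting. The restriction of $x$ to
$L\setminus L(Q)$ is a fractional cover of $\GG$, so Lemma~\ref{lem:exact} gives
a cover $I$ of $\GG$ of cost at most $\sum_{a\notin L(Q)}c_ax_a$. Put
$J=T(Q,Z)\cup I$. Lemma~\ref{lem:cost} gives $c(J)\le\tau(\FF)$.

Every member of $\FF^J$ meets $Q$. By Lemma~\ref{lem:root-piece} and the choice
of $Z$,
\begin{equation}\label{eq:largest}
 A\in\FF^J\ \text{ and }\ |A|+|C_Z|\le d\quad\Longrightarrow\quad C_Z\subs A .
\end{equation}
Let $A,B\in\FF^J$ satisfy $|A|+|B|\le d$, with $|A|\le|B|$. Then $A$ is small,
and~\eqref{eq:largest} gives $C_Z\subs A$. Hence
$|B|+|C_Z|\le|B|+|A|\le d$, and~\eqref{eq:largest} also gives $C_Z\subs B$. So
$A$ and $B$ are not disjoint.\hfill$\square$

\subsection{Rooting at the lightest node (Lemma~\ref{lem:roots})}
Run Algorithm~\ref{alg:grow} to the end. In each region $Q$ choose a node $r_Q$
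of least weight, and let $R$ be the set of these nodes. The regions are disjoint
and have at least $d$ nodes each, so $w(R)\le w(V)/d$. Put
\[
 J=\bigcup_{U\text{ a block}}T(U)\ \cup\bigcup_{Q\text{ a region}}T\bigl(Q,Z(r_Q)\bigr).
\]
Blocks and regions are pairwise disjoint, so $c(J)\le\tau(\FF)$ by
Lemma~\ref{lem:cost}. By the stopping rule, a small member of $\FF^J$ meets some
region $Q$. It then contains $r_Q$ by Lemma~\ref{lem:root-piece}
and~\eqref{eq:own-piece}.\hfill$\square$

\section{Completion in two orders (Lemma~\ref{lem:completion})}\label{sec:completion}
Fix a nonempty node set $S$, and consider the members of a residual family that
contain $S$. Two of them with intersecting co-sets cross, and their intersection
and union again contain $S$. So their co-bisets form an intersecting family, and
Lemma~\ref{lem:exact} covers them at their LP value. Call this purchase a
\textbf{step at $S$}. In a step we \textbf{charge} $c_ax_a$ to every directed
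edge $a$ that covers one of the members being processed. The restriction of $x$
to the charged edges covers these members fractionally. Hence the step costs at
most its total charge.

\paragraph*{Directed edges.}
Order the cores of $\FF^J$ arbitrarily. Starting from $J$, make a step at each
core in turn, always for the current residual family. Every member of $\FF^J$
contains a core, so the purchased edges cover $\FF^J$. Repeat from $J$ with the
reverse order, and let $Y$ be the cheaper of the two covers.

An edge that covers no member of $\FF^J$ is never charged. For any other edge
$a$, fix a core $C$ inside the least member of $\FF^J$ that $a$ covers. All
members of $\FF^J$ covered by $a$ contain $C$, so $a$ is not charged after the
step at $C$. Another core can charge $a$ only if it lies in $M_a$ and comes
before $C$. The latter happens in just one of the two orders. So the two runs
charge $a$ at most $2+(q_a-1)$ times. This proves~(i).

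\paragraph*{Undirected edges.}
Order $R$ arbitrarily. Starting from $J$, make a step at $\{r\}$ for each
$r\in R$ in turn. A step is computed in the bidirected instance, with $x$ copied
to both orientations, and we buy the underlying edges. All residual families are
symmetric. For each $A\in\FF^J$, one of $A$ and $A^*$ is small and so meets $R$.
Hence the purchased edges cover $\FF^J$. Again repeat with the reverse order,
and let $Y$ be the cheaper cover.

Let $e$ cover some member of $\FF^J$. By symmetry one of its orientations, say
$uv$, covers a small member of $\FF^J$. The least member of $\FF^J$ covered by
$uv$ is then small, so it contains some $r\in R$. Thus every member of $\FF^J$
covered by $uv$ contains $r$. The members covered by $vu$ are the co-bisets of
these, and they have $r$ in their co-sets. It follows that the step at $r$ does
not charge $vu$, and that no later step charges either orientation.

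Another node of $R$ can charge an orientation $a$ of $e$ only if it lies in
$M_a$ and comes before $r$. So the two runs charge the orientations of $e$ at
most $2+(|R\cap M_{uv}|-1)+|R\cap M_{vu}|$ times in total. This
proves~(ii).\hfill$\square$

\medskip
In the proofs below put $\tau=\tau(\FF)$, and let $x$ be an optimal fractional
cover. For undirected edges, copying $x$ to both orientations gives a fractional
cover of cost $2\tau$ in the bidirected instance. We also use the following
fact. The $\FF^J$-cores inside a member $M$ of $\FF$ are pairwise disjoint.
Indeed, their co-sets contain $M^*$ by~\eqref{eq:monotone}. Two that met would
cross, and their intersection would be a smaller member of $\FF^J$.

\paragraph*{Proof of Theorem~\ref{thm:cover}(i) (undirected ratio $2$).}
Lemma~\ref{lem:largest}, applied to the bidirected instance, gives a set $J$ of
cost at most $2\tau$. Suppose that the underlying edges miss a member $A$. Then
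$J$ misses both $A$ and $A^*$. These are disjoint members with $|A|+|A^*|=d$,
contrary to the lemma.\hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:cover}(i) (directed ratio $2$).}
Take $J$ from Lemma~\ref{lem:largest}. Two $\FF^J$-cores inside $M_a$ would be
disjoint and have at most $d-1$ nodes together, which the lemma excludes. So
$q_a\le1$ for every edge $a$, and Lemma~\ref{lem:completion}(i) gives
$c(Y)\le\tau$. The total cost is at most $2\tau$.\hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:cover}(ii) (directed ratio $5/2$).}
Take $J$ and $R$ from Lemma~\ref{lem:roots}, with the weights of
Algorithm~\ref{alg:cover}. Since $|M_a|\le d-1$, we have $w(V)\le(d-1)\tau$, and
so
\begin{equation}\label{eq:root-weight}
 \sum_{a}c_ax_a\,|R\cap M_a|=w(R)\le\frac{d-1}{d}\,\tau .
\end{equation}
The $\FF^J$-cores inside $M_a$ are disjoint. At most one of them has more than
$d/2$ nodes, and each of the others meets $R$. Thus $q_a\le1+|R\cap M_a|$, and
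Lemma~\ref{lem:completion}(i) gives $c(Y)\le\tau+w(R)/2$. The total cost is at
most $\bigl(2+\frac{d-1}{2d}\bigr)\tau=\bigl(\frac52-\frac1{2d}\bigr)\tau$.\hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:cover}(ii) (undirected ratio $7/2$).}
Define the weights and apply Lemma~\ref{lem:roots} in the bidirected instance,
using the copy of $x$. Then $c(J)\le2\tau$, and~\eqref{eq:root-weight} holds
with $2\tau$ in place of $\tau$. After we buy the underlying edges, every small
residual member meets $R$. Lemma~\ref{lem:completion}(ii) gives
$c(Y)\le\tau/2+w(R)/2$. The total cost is at most
$\bigl(2+\frac12+\frac{d-1}d\bigr)\tau=\bigl(\frac72-\frac1d\bigr)\tau$.\hfill$\square$

\section{Oracle implementation}\label{sec:implementation}
Query all ordered pairs for a given edge set. The minimal members of the
residual family are the minimal ones among the least answers. Its maximal
members are the maximal ones among the greatest answers. To keep only the
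members that avoid a node set $Q$, pass all pairs with tail in $Q$ to the oracle
as additional edges.

This supplies the choice of $C$ in Algorithm~\ref{alg:grow}, since a family has
a small member exactly when it has a small core. It also supplies the routine
that Lemma~\ref{lem:exact} needs for the family $\GG$ in the proof of
Lemma~\ref{lem:largest}. For a step at $S$, take a maximal residual member that
contains $S$. The co-set of a block is the intersection of the co-sets of its
piece and its children. The member $M_{uv}$ is the greatest answer for $u,v$
when no edges are added. All arithmetic in Algorithm~\ref{alg:grow} consists of
subtractions and comparisons.

Part~(i) of Theorem~\ref{thm:cover} therefore solves no LP. Part~(ii) uses an
optimal solution of~\eqref{eq:lp} only to define the weights. This LP can be
solved in polynomial time with the pair oracle~\cite[Section~5]{BN26a}.
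Alternatively, choose each $r_Q$ uniformly at random in $Q$.
Then~\eqref{eq:root-weight} holds in expectation, and we get combinatorial
algorithms with the same expected ratios.

\paragraph*{Open problems.}
Does ratio $2$ hold for $n\le2k$? There may then be several regions, and our two
rules for the root pull in different directions. The largest piece controls the
large members that meet its region, while an average node keeps the roots of
different regions apart. In the directed case the excess over $2$ comes from
members that contain both a root and a core with more than $d/2$ nodes. It would
also be interesting to know whether rooting at a largest piece has an analogue
for {\kcs}, where Khuller and Raghavachari~\cite{KR96} asked for ratio $2$.

\appendix
\section{The ratio $2$ in Theorem~\ref{thm:main}(i)}\label{app:tight}
Both remarks after Theorem~\ref{thm:main} follow from a standard padding
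construction. Fix $k$, and take a set $D$ of $d\ge3$ pairwise nonadjacent nodes.
Add $k$ nodes, each joined to all other nodes (in both directions, in the
directed case). This graph is $k$-connected. The boundary of a tight biset must
contain all $k$ added nodes, so the tight bisets correspond to the partitions of
$D$ into two nonempty parts. An edge set on $D$ is therefore an augmentation
exactly when it makes $D$ connected, or strongly connected in the directed case.
We have $n>2k$ as soon as $d>k$.

For undirected graphs, permit the edges of a cycle through $D$ at unit cost.
Giving each edge the value $1/2$ is feasible for~\eqref{eq:lp} and costs $d/2$.
Every augmentation needs $d-1$ edges. The integrality gap is at least $2-2/d$,
so for no $k$ can the LP-relative ratio $2$ be replaced by a smaller constant.

For directed graphs, permit the edges of an arbitrary digraph on $D$ with
arbitrary costs. The augmentation problem is then the minimum-cost strongly
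connected spanning subgraph problem for this digraph. A ratio below $2$ for any
fixed $k$ and all $n>2k$ would thus improve on~\cite{FJ81}.

\end{document}
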